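# Plug-in Estimation without Lipschitz Denoisers: Sharp Conditions for the State Evolution of VAMP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plug-in vector approximate message passing (VAMP) recovers a vector from linear measurements by alternating a linear estimator with a generic denoiser. Fletcher, Rangan, Sarkar and Schniter gave a state evolution for this method when the denoiser has a Lipschitz constant bounded in the dimension $N$. We remove that hypothesis. For $\log N\ll\kappa\le N$ and an accurate Onsager coefficient, state evolution holds for any non-affine Borel denoiser whose statistics under Gaussian noise converge with failure probability $e^{-c\kappa}$ and which is stable under perturbations of size $e^{-o(\kappa)}$. At $\kappa=N$ the usual Monte Carlo coefficient is accurate, so discontinuous non-separable denoisers are covered. With the exact divergence and no assumed rate of convergence, Lipschitz constants $o(N^{1/4})$ are allowed. Counterexamples show that both thresholds are sharp. Finally, if a vanishing dither is added, convergence under Gaussian noise suffices by itself.

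## 1 Introduction

Many problems in imaging and learning require estimating $x^0\in\mathbb R^N$ from
$$y=Ax^0+w,\tag{1}$$
where $A$ is known and $w$ is noise. Plug-in methods supply prior knowledge of $x^0$ through a denoiser that is called repeatedly inside an iterative solver.

Approximate message passing (AMP) [2] is such a solver. For i.i.d. Gaussian $A$, its error is predicted by a scalar recursion called the *state evolution* (SE) [3], even when the denoiser is non-separable [4]. VAMP [5] has an SE for right-rotationally invariant $A$. Fletcher, Rangan, Sarkar and Schniter [1, Theorem 1] extended that SE to non-separable denoisers that are uniformly Lipschitz and convergent under Gaussian noise.

The Lipschitz hypothesis excludes much of what is used in practice. Block-matching denoisers such as BM3D [6] are discontinuous. Posterior means under dependent priors can have Lipschitz constants that grow with $N$. The Monte Carlo divergence estimate used with black-box denoisers [7, 8] was derived for smooth maps, as noted in [9].

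Later work has relaxed the hypothesis only in part. For Gaussian matrices, Reeves [10] gives dimension-free error bounds for Lipschitz maps, and Lovig, Wang and Fan [11] require stability under perturbations of polylogarithmic norm. Ranasinghe, Takahashi and de Abreu [12] treat AMP with scalar denoisers that have jumps. The closest result is that of Liu, Adhikari and Pandit [13]. They treat VAMP with denoisers of bounded variation that act separately on blocks of fixed size, and they add an explicit jump term to the Onsager coefficient.

The simplest conceivable improvement of [1] would be to delete the Lipschitz hypothesis. We show that the resulting statement is false, and we prove two replacements.

- **For the unmodified algorithm** (Theorem 1), stability is needed only at a scale comparable to the failure probability of the denoiser under Gaussian noise. No separability, continuity or description of the jumps is needed. Theorem 3 shows that this scale is sharp, as is the Lipschitz threshold $N^{1/4}$ of Corollary 1.
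- **For a dithered algorithm** (Theorem 2), the Lipschitz hypothesis can be deleted outright.

Standard SE proofs show that the denoiser input is near a Gaussian vector and pass the error through the denoiser. We compare *probabilities* instead: an event that is rare under Gaussian noise is also rare for the iterate. The main tool is a dimension-free maximal inequality over rotations. We borrow the conditioning method of [3, 5] in the sequential form of Lu [14], and the expansion of iterates in independent Gaussian vectors of Li and Wei [15]. The use of auxiliary noise in place of a derivative comes from the coupled bootstrap [16]. All proofs are in the appendices.

## 2 Review of Vector AMP

Given a denoiser $g_1$, a parameter $\gamma_w>0$ and initial values $r_{10},\gamma_{10}$, VAMP computes
$$
\begin{aligned}
\hat x_{1k}&=g_1(r_{1k},\gamma_{1k}),\qquad
r_{2k}=\frac{\hat x_{1k}-\alpha_{1k}r_{1k}}{1-\alpha_{1k}},\qquad
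\gamma_{2k}=\gamma_{1k}\frac{1-\alpha_{1k}}{\alpha_{1k}},\\
\hat x_{2k}&=(\gamma_wA^{\mathsf T}A+\gamma_{2k}I)^{-1}(\gamma_wA^{\mathsf T}y+\gamma_{2k}r_{2k}),\qquad
\alpha_{2k}=\frac{\gamma_{2k}}N\operatorname{tr}(\gamma_wA^{\mathsf T}A+\gamma_{2k}I)^{-1},\\
r_{1,k+1}&=\frac{\hat x_{2k}-\alpha_{2k}r_{2k}}{1-\alpha_{2k}},\qquad
\gamma_{1,k+1}=\gamma_{2k}\frac{1-\alpha_{2k}}{\alpha_{2k}}.
\end{aligned}\tag{2}
$$
It stops if $\alpha_{1k}\notin(0,1)$. In [1], the *Onsager coefficient* $\alpha_{1k}$ is the normalized divergence $N^{-1}\operatorname{tr}\nabla g_1(r_{1k},\gamma_{1k})$. For a black-box denoiser, one draws a fresh probe $\zeta\sim\mathcal N(0,I)$ and uses the Monte Carlo estimate
$$\alpha_{1k}=\frac{\zeta^{\mathsf T}\,[\,g_1(r_{1k}+\epsilon_N\zeta,\gamma_{1k})-g_1(r_{1k},\gamma_{1k})\,]}{N\epsilon_N}.\tag{3}$$

## 3 Extending the Analysis to Non-Lipschitz Denoisers

For each $N$, let $x^0$ be deterministic with $\|x^0\|^2=O(N)$, and let $g_1$ be a Borel map. A random signal is handled by conditioning on it. Put
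$$f(z,\gamma)=g_1(x^0+z,\gamma)-x^0,\qquad e(z,\gamma)=\frac{\|f(z,\gamma)\|^2}{N},\qquad \beta(z,\gamma)=\frac{z^{\mathsf T}f(z,\gamma)}{\|z\|^2}.$$
The ratio $\beta$ plays the role of the divergence, but needs no derivative. Fix an open set $\Omega\subset(0,\infty)^2$ and continuous functions $\mathcal E_1,\mathcal A_1$ on it. In this section, $(\gamma,\tau)\in\Omega$ and $z\sim\mathcal N(0,\tau I)$.

**Definition 1.** The denoiser is *convergent under Gaussian noise* if, for every $(\gamma,\tau)\in\Omega$ and $\delta>0$, the event
$$|e(z,\gamma)-\mathcal E_1(\gamma,\tau)|+|\beta(z,\gamma)-\mathcal A_1(\gamma,\tau)|\le\delta\tag{4}$$
has probability tending to one.

This asks for less than the condition of the same name in [1], which also involves pairs of inputs and the divergence.

**Definition 2.** A *speed* is a sequence $\kappa=\kappa_N\le N$ with $\kappa/\log N\to\infty$. An event holds *at speed $\kappa$* if, for each compact $\mathcal K\subset\Omega$, there is $c>0$ such that its probability is at least $1-e^{-c\kappa}$ for all large $N$ and all $(\gamma,\tau)\in\mathcal K$.

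**Assumption 1.** The following hold for some speed $\kappa$.

(i) *Convergence.* For each $\delta>0$, (4) holds at speed $\kappa$.

(ii) *Finite resolution.* There are $\eta_N\in(0,1]$ with $\log(1/\eta_N)=o(\kappa)$ such that, for each $\delta>0$, the following holds at speed $\kappa$:
$$\|f(z',\gamma')-f(z,\gamma)\|\le\delta\sqrt\kappa\quad\text{whenever }\|z'-z\|+|\gamma'-\gamma|\le\eta_N .$$

(iii) *Non-affinity.* Let $F(z)=f(z,\gamma)-\mathcal A_1(\gamma,\tau)z$, and let $\tilde z$ be an independent copy of $z$. For some $c_0>0$, the bound $\|F(z)-F(\tilde z)\|^2\ge c_0N$ holds at speed $\kappa$.

Condition (iii) excludes denoisers that behave like a scalar multiple of the input plus a constant vector. Appendix A verifies the following examples.

**Lipschitz denoisers.** Suppose that
$$\|g_1(r,\gamma)-g_1(r',\gamma')\|\le L_N\|r-r'\|+N^{O(1)}|\gamma-\gamma'|,\qquad 1\le L_N=o(\sqrt{N/\log N}).\tag{5}$$
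Suppose also that the events in (i) and (iii) have probability tending to one, uniformly on compact subsets of $\Omega$. Then Assumption 1 holds with $\kappa=N/L_N^2$. In particular, every non-affine denoiser allowed in [1] satisfies it with $\kappa=N$.

**Local denoisers.** Suppose that $x^0$ has bounded entries and that each output coordinate is computed from a window of bounded size by an almost everywhere continuous rule. If the means of the statistics in (i) and (iii) behave as required, Assumption 1 holds with $\kappa=N$. This class contains hard thresholding and block matching with fixed patch and search sizes.

**Posterior means and deep networks.** Condition (ii) is automatic if $f$ is $e^{o(\kappa)}$-Lipschitz in $(z,\gamma)$ on the ball $\|z\|\le N$. This covers the posterior mean of every prior supported in a ball of radius $O(\sqrt N)$. It also covers a composition of $o(\kappa/\log N)$ layers, each with polynomial Lipschitz constant. For these denoisers, only (i) and (iii) remain to be checked.

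## 4 Large System Limit Analysis

### 4.1 System Model

After zero padding, write $A=U\operatorname{diag}(s)V^{\mathsf T}\in\mathbb R^{N\times N}$. Here $U$ is a deterministic orthogonal matrix and $V$ is Haar distributed. The entries of $s$ are deterministic and lie in $[0,s_{\max}]$. Their empirical law converges weakly to that of a variable $S$ with $\Pr(S>0)>0$.

Let $w\sim\mathcal N(0,\nu I)$ with $\nu\ge0$, and let $r_{10}-x^0\sim\mathcal N(0,\tau_{10}I)$. These two vectors and $V$ are independent. The initial precision is a constant $\gamma_{10}=\bar\gamma_{10}>0$. Define
$$\lambda(s,\gamma)=\frac{\gamma}{\gamma_ws^2+\gamma},\qquad \mu(s,\gamma)=\frac{\gamma_ws}{\gamma_ws^2+\gamma},$$
$$\mathcal A_2(\gamma,\tau)=\mathbb E\lambda(S,\gamma),\qquad \mathcal E_2(\gamma,\tau)=\tau\,\mathbb E\lambda(S,\gamma)^2+\nu\,\mathbb E\mu(S,\gamma)^2 .$$

### 4.2 State Evolution of VAMP

Let $p_k=r_{1k}-x^0$ and $q_k=V^{\mathsf T}(r_{2k}-x^0)$. The SE recursion is that of [1]:
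$$
\begin{aligned}
\bar\alpha_{ik}&=\mathcal A_i(\bar\gamma_{ik},\tau_{ik}),\qquad i=1,2,\\
\bar\gamma_{2k}&=\bar\gamma_{1k}\frac{1-\bar\alpha_{1k}}{\bar\alpha_{1k}},&
\tau_{2k}&=\frac{\mathcal E_1(\bar\gamma_{1k},\tau_{1k})-\bar\alpha_{1k}^2\tau_{1k}}{(1-\bar\alpha_{1k})^2},\\
\bar\gamma_{1,k+1}&=\bar\gamma_{2k}\frac{1-\bar\alpha_{2k}}{\bar\alpha_{2k}},&
\tau_{1,k+1}&=\frac{\mathcal E_2(\bar\gamma_{2k},\tau_{2k})-\bar\alpha_{2k}^2\tau_{2k}}{(1-\bar\alpha_{2k})^2}.
\end{aligned}\tag{6}
$$
Fix $K$. We assume throughout that $(\bar\gamma_{1k},\tau_{1k})\in\Omega$ and $\bar\alpha_{1k}\in(0,1)$ for $k\le K$.

**Theorem 1.** *Let $S$ be non-constant and let Assumption 1 hold at speed $\kappa$. Suppose that $\alpha_{1k}$ is obtained in one of three ways.*

- *(R1) It is the exact divergence. The map $g_1(\cdot,\gamma)$ is locally Lipschitz and almost surely differentiable at $r_{1k}$. Uniformly for $\gamma$ in compact sets, $\|g_1(r,\gamma)\|=O(\sqrt N+\|r\|)$ and $\|\nabla g_1\|_F\le J_N=o(\sqrt{N\kappa})$.*
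- *(R2) We have $\kappa=N$, and it is either $\bar\alpha_{1k}$ or the estimate (3) with $N^{-1/2+c}\le\epsilon_N\to0$ for some $c>0$.*
- *(R3) It is any function of $(r_{1k},\gamma_{1k})$ and fresh randomness such that $\alpha_{1k}-\beta(p_k,\gamma_{1k})=o_P(\sqrt{\kappa/N})$.*

*Then the following hold in probability, for $k\le K$ and $i=1,2$.*

*(a) On an enlarged probability space there are $\tilde p_k\sim\mathcal N(0,\tau_{1k}I)$ and $\tilde q_k\sim\mathcal N(0,\tau_{2k}I)$ with*
$$N^{-1}\|p_k-\tilde p_k\|^2+N^{-1}\|q_k-\tilde q_k\|^2\to0 .$$

*(b) $N^{-1}\|\hat x_{ik}-x^0\|^2\to\mathcal E_i(\bar\gamma_{ik},\tau_{ik})$ and $(\alpha_{ik},\gamma_{ik})\to(\bar\alpha_{ik},\bar\gamma_{ik})$.*

*The convergence is almost sure under (R2), and under (R1) if $\sqrt N+J_N\le N^{-c}\sqrt{N\kappa}$ for some $c>0$.*

*Proof.* See Appendix D.

If $S$ is constant, (1) is asymptotically a plain denoising problem. Apart from that case and affine denoisers, Theorem 1 with (R1) contains the result of [1]. The limiting error is written there as $\bar\alpha_{ik}/\bar\gamma_{ik}$, which equals $\mathcal E_i$ for matched MMSE estimators. Theorem 3(c) shows that affine denoisers cannot simply be admitted.

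**Corollary 1.** *Let $S$ be non-constant. Suppose that $g_1$ satisfies (5) with $L_N=o(N^{1/4})$ and has the linear growth in (R1). Suppose that the events in (i) and (iii) have probability tending to one, uniformly on compact sets. Then (a) and (b) hold in probability for VAMP with the exact divergence, assumed to exist at the iterates.*

*Proof.* Take $\kappa=N/L_N^2$ and $J_N=L_N\sqrt N$. Then $J_N/\sqrt{N\kappa}=L_N^2/\sqrt N\to0$. ∎

### 4.3 State Evolution with Dither

*Dithered VAMP* at level $\epsilon\in(0,1]$ draws fresh $\zeta_k\sim\mathcal N(0,I)$ and $U_k,U_k'\sim\mathrm{Unif}[0,1]$ at each iteration. With $\sigma_k=\epsilon\sqrt{1+U_k}$, it replaces the denoiser inputs by
$$r_{1k}\leftarrow r_{1k}+\sigma_k\zeta_k,\qquad \gamma_{1k}\leftarrow\gamma_{1k}+\epsilon U_k',$$
and sets $\alpha_{1k}=\zeta_k^{\mathsf T}\hat x_{1k}/(N\sigma_k)$. The rest of (2) is unchanged, and the denoiser is called once per iteration. Here $p_k$ denotes the error after dithering.

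**Theorem 2.** *Run dithered VAMP with arbitrary Borel denoisers.*

*(a) Fix $\epsilon$, $k$ and $B$. Let $\mathcal T_k$ be the event that $\|\hat x_{1j}-x^0\|^2\le BN$ and $1/B\le\alpha_{1j}\le1-1/B$ for all $j<k$. Let $E_N$ be Borel sets such that, for almost every $(\gamma,\tau)\in(0,\infty)^2$, we have $\Pr((z,\gamma)\in E_N)\to0$ when $z\sim\mathcal N(0,\tau I)$. Then*
$$\Pr\big(\mathcal T_k,\ (p_k,\gamma_{1k})\in E_N\big)\to0 .$$

*(b) If the denoiser is convergent under Gaussian noise, there are levels $\epsilon_N\to0$ for which conclusions (a) and (b) of Theorem 1 hold in probability.*

*Proof.* See Appendix E.

Part (a) makes no assumption on the denoiser. Part (b) needs no rate, no regularity and no non-affinity, and it allows constant $S$.

## 5 Counterexamples

**Theorem 3.** *Let $N$ be even and $x^0=0$. Let $A$ consist of $N/2$ rows of a Haar matrix, and use the exact divergence. In each case below, there is a smooth denoiser with the stated properties for which conclusion (b) of Theorem 1 fails at some $k\le2$.*

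*(a) ($\nu=0$.) Given any speed $\kappa$, the denoiser is $O(\sqrt N e^{\kappa})$-Lipschitz and satisfies (R3), (i) and (iii) at speed $\kappa$. It also satisfies (ii) and (iii) at every speed $\kappa'$ with $\kappa=o(\kappa')$.*

*(b) ($\nu=0$.) The denoiser is $O(N^{1/4})$-Lipschitz and satisfies every other hypothesis of Corollary 1.*

*(c) ($\nu>0$.) The denoiser is $O(1)$-Lipschitz and satisfies (R1), (i) and (ii) at speed $N$. It also satisfies Assumption 1 of [1].*

*Proof.* See Appendix F.

By (a), the resolution $e^{-o(\kappa)}$ cannot be relaxed to $e^{-O(\kappa)}$, and the probability $e^{-c\kappa}$ in (i) cannot be relaxed to $e^{-o(\kappa)}$. By (b), the threshold in Corollary 1 is exact. By (c), condition (iii) cannot be dropped.

Part (c) also shows that Theorem 1 of [1] fails as printed in a degenerate case. Its proof passes to the limit in the divergence using the Lipschitz continuity of $g_1$, which does not control $\nabla g_1$ at a given point.

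## 6 Conclusions

State evolution for plug-in VAMP does not require a Lipschitz denoiser. It requires only that the denoiser have no fine structure at scales comparable to its failure probability, and a dither removes even this requirement. Our results concern a fixed number of iterations and Haar singular vectors. The Monte Carlo coefficient is analyzed only at speed $N$, and the dither levels in Theorem 2(b) are not explicit.

# Supplementary Material

The letters $C,c$ denote positive constants that do not depend on $N$. A *standard Gaussian* vector or matrix has i.i.d. $\mathcal N(0,1)$ entries. The failure set in Assumption 1(ii) is analytic, hence universally measurable. Where needed, we enlarge it to a Borel set of the same measure.

## A Details on Example Denoisers

**Lipschitz denoisers.** After division by $\sqrt N$, the quantities $\|z\|$, $\|f\|$, $\|f+z\|$ and $\|F(z)-F(\tilde z)\|$ are $O(L_N/\sqrt N)$-Lipschitz in the Gaussian vectors. They therefore concentrate about their medians at speed $N/L_N^2$. The hypothesis locates these medians, and $z^{\mathsf T}f$ follows by polarization. This gives (i) and (iii). Condition (ii) holds with $\eta_N=N^{-C}$. For the denoisers of [1], the medians are equicontinuous in $(\gamma,\tau)$, so pointwise convergence is uniform on compact sets.

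**Local denoisers.** The precise setting is as follows.

- We have $g_{1n}(r,\gamma)=\phi_n(r_{W_n},\gamma)$, where $n\in W_n$, $|W_n|\le b$, and each index lies in at most $b$ windows.
- The $\phi_n$ come from a fixed finite list. Each satisfies $|\phi(u,\gamma)|\le C(1+\|u\|)$ and, for every $\gamma$, is continuous at $(u,\gamma)$ for almost every $u$.
- Uniformly on compact sets, $\mathbb Ee\to\mathcal E_1$, $\mathbb Ez^{\mathsf T}f/(N\tau)\to\mathcal A_1$, and $\mathbb E\|F(z)-F(\tilde z)\|^2\ge2c_0N$.

The sums $\|f\|^2$, $z^{\mathsf T}f$ and $\|F(z)-F(\tilde z)\|^2$ have uniformly sub-exponential terms. Each splits into at most $b^2+1$ sums of independent terms. Bernstein's inequality gives (i) and (iii) at speed $N$.

For (ii), take $\eta_N=1/N$, and let $o_n$ be the oscillation of $\phi_n$ on the $\eta_N$-ball about $(r_{W_n},\gamma)$. The laws of the $r_{W_n}$ are dominated by a fixed multiple of one Gaussian law. Dominated convergence and compactness in $\gamma$ give $\max_n\mathbb Eo_n^2\to0$ uniformly. Apply Bernstein's inequality to $\sum_no_n^2$.

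**Posterior means.** Here $\nabla g_1=\gamma\operatorname{Cov}(x\mid r)$ and $\partial_\gamma g_1=-\frac12\operatorname{Cov}(x,\|r-x\|^2\mid r)$. Both are polynomially bounded when $\|z\|\le N$.

## B Preliminary Results

Let $P_\rho\phi(x)=\mathbb E\phi(\rho x+\sqrt{1-\rho^2}\,z)$, with $z$ standard Gaussian.

**Lemma 1.** *For standard Gaussian $z$, a vector $u$ and a Borel set $E$,*
$$\Pr(z+u\in E)\le e^{\|u\|^2/2}\Pr(z\in E)^{1/2}.$$

*Proof.* The left side is $\mathbb E[1_E(z)e^{u^{\mathsf T}z-\|u\|^2/2}]$. Apply Cauchy–Schwarz. ∎

**Lemma 2 (maximal inequality).** *Let $G$ be an $N\times d$ standard Gaussian matrix and let $0\le\rho\le\rho_0<1$. For bounded Borel $\phi$,*
$$\Big\|\sup_{R\in O(d)}|P_\rho\phi(GR)|\Big\|_{L^2}\le C(d,\rho_0)\,\|\phi(G)\|_{L^2}.$$

*Proof.* The polynomials of degree at most $n$ on $O(d)$ form a translation-invariant space of dimension at most $(n+1)^{d^2}$. Its reproducing kernel is constant on the diagonal, where it equals this dimension. Every such polynomial therefore satisfies
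$$\sup_R|\psi(R)|^2\le(n+1)^{d^2}\int\psi(R)^2\,dR .$$

Let $\phi=\sum_n\phi_n$ be the Hermite expansion, so that $P_\rho\phi=\sum_n\rho^n\phi_n$. The map $R\mapsto\phi_n(GR)$ is a polynomial of degree at most $n$, and $GR$ has the law of $G$. Hence
$$\sum_n\rho^n\Big\|\sup_R|\phi_n(GR)|\Big\|_{L^2}\le\sum_n\rho^n(n+1)^{d^2/2}\|\phi_n\|_{L^2}\le C(d,\rho_0)\|\phi\|_{L^2}.$$
For almost every $G$, the series $\sum_n\rho^n\phi_n(GR)$ thus converges uniformly in $R$. It equals $P_\rho\phi(GR)$ for almost every $R$, and so for every $R$ by continuity. ∎

The next lemma adapts an argument from lower bounds for locality-sensitive hashing [17].

**Lemma 3.** *Let $z,z'$ be standard Gaussian vectors with coordinatewise correlation $\rho\in[0,1)$. For a Borel map $\Phi$ into $\mathbb R^N$, put $\mathsf K(\rho)=\mathbb Ee^{-\|\Phi(z)-\Phi(z')\|^2}$. Then $\mathsf K(\rho)\le\mathsf K(0)^{\vartheta}$, where $\vartheta=(1-\rho)/(1+\rho)$.*

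*Proof.* For standard Gaussian $u$, let $\psi_u(z)=\exp(\sqrt2\,u^{\mathsf T}\Phi(z)-2\|\Phi(z)\|^2)$. Then $\mathbb E_u\psi_u(z)\psi_u(z')=e^{-\|\Phi(z)-\Phi(z')\|^2}$. Gaussian hypercontractivity and interpolation give
$$\langle\psi_u,P_\rho\psi_u\rangle\le\|\psi_u\|_{1+\rho}^2\le\|\psi_u\|_1^{2\vartheta}\|\psi_u\|_2^{2(1-\vartheta)}.$$
Average over $u$ using Hölder's inequality. Since $\psi_u\ge0$, we have $\mathbb E_u\|\psi_u\|_1^2=\mathsf K(0)$. Also $\mathbb E_u\|\psi_u\|_2^2=1$. ∎

**Lemma 4.** *Let $Z$ be an $N\times d$ standard Gaussian matrix, with $d$ fixed, and let $\ell$ be any random unit vector. On an enlarged space there is a standard Gaussian $\tilde z$ with $\Pr(\|Z\ell-\tilde z\|>C\log N)=O(e^{-\log^2N})$.*

*Proof.* Round $\ell$ to a point $\ell'$ of a $1/N$-net of the sphere, of size $n\le(3N)^d$. Then $\|Z(\ell-\ell')\|\le1$ except with exponentially small probability. Moreover, $\Pr(Z\ell'\in E)\le n\Pr(z\in E)$ for all Borel $E$.

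Put $\delta=e^{-\log^2N}$. If $\Pr(Z\ell'\in E)\ge\delta$, Gaussian isoperimetry shows that the $C\log N$-neighborhood $E^+$ of $E$ has Gaussian measure at least $1-\delta$. So $\Pr(Z\ell'\in E)\le\Pr(z\in E^+)+\delta$ for every closed $E$. By Strassen's theorem, this is the condition for a coupling within distance $C\log N$ that fails with probability at most $\delta$. ∎

**Lemma 5.** *Let $p=Z\ell+\Delta$, with $1/B\le\|\ell\|\le B$, and let $\|f\|\le B\sqrt N$. Suppose that $\omega\le c(B)\sqrt N$ and*
$$\|\Delta\|\le\omega,\qquad\|Z^{\mathsf T}Z-NI\|\le\omega\sqrt N,\qquad\operatorname{dist}(Z^{\mathsf T}f,\mathbb R\ell)\le\omega\sqrt N .$$
*Put $\beta=p^{\mathsf T}f/\|p\|^2$. Then $Z^{\mathsf T}p-N\ell$, $\|p\|^2-N\|\ell\|^2$ and $Z^{\mathsf T}(f-\beta p)$ are all $O(\omega\sqrt N)$.*

*Proof.* The first two bounds follow by expansion, and they give $|\beta|\le C$. So for $u=f-\beta p$, the vector $Z^{\mathsf T}u$ is within $C\omega\sqrt N$ of $\mathbb R\ell$. Its component along $\ell$ is also small, because $\ell^{\mathsf T}Z^{\mathsf T}u=(p-\Delta)^{\mathsf T}u=-\Delta^{\mathsf T}u$. ∎

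## C General Results for the Two Steps

### C.1 Transfer from Gaussian Noise

**Proposition 1.** *Let $Z=[Z',z]$ be an $N\times d$ standard Gaussian matrix. Let $\ell\in\mathbb R^d$, $\Delta\in\mathbb R^N$ and $\gamma>0$ be random, with $z$ independent of $(Z',\ell,\Delta,\gamma)$. Put $p=Z\ell+\Delta$ and $\tau=\|\ell\|^2$. Assume that, given $Z'$, the pair $(\gamma,\tau)$ has a density bounded by $\Gamma$.*

*Fix $\sigma,D>0$ and a compact set $\mathcal K\subset(0,\infty)^2$. Let*
$$\mathcal G=\{\ell_d\ge\sigma,\ \|\Delta\|\le D,\ (\gamma,\tau)\in\mathcal K\},\qquad\Pi=1+\Gamma e^{D^2/\sigma^2}.$$
*The following hold with constants depending only on $d,\sigma,\mathcal K$.*

*(a) For every Borel set $E$,*
$$\Pr(\mathcal G,\ (p,\gamma,\tau)\in E)\le C\,\Pi\int_{\mathcal K}\Pr\big((\sqrt{\tau'}z,\gamma',\tau')\in E\big)^{1/4}d\gamma'\,d\tau'.$$

*(b) For every Borel function $f=f(p,\gamma)\in\mathbb R^N$ and every $t>0$,*
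$$\Pr\big(\mathcal G,\ \operatorname{dist}(Z^{\mathsf T}f,\mathbb R\ell)>t\|f\|\big)\le C\,\Pi\,e^{-ct^2}.$$

*Proof.* We may assume $\tau\ge\sigma^2$ on $\mathcal K$. Let $\sigma_0=\sigma/\sqrt2$, and let $z^*$ be an independent standard Gaussian vector. On $\{\ell_d\ge\sigma\}$, put
$$\sigma_1=(\ell_d^2-\sigma_0^2)^{1/2},\qquad\zeta'=(\sigma_1z+\sigma_0z^*)/\ell_d,\qquad\zeta''=(\sigma_0z-\sigma_1z^*)/\ell_d .$$
Elsewhere put $(\zeta',\zeta'')=(z,z^*)$. Then $\zeta',\zeta''$ are independent standard Gaussian vectors, independent of $(Z',\ell,\Delta,\gamma)$. On $\mathcal G$,
$$p=G\ell^*+\Delta+\sigma_0\zeta'',\qquad G=[Z',\zeta'],\qquad\ell^*=(\ell_1,\dots,\ell_{d-1},\sigma_1).$$

Choose $R\in O(d)$ with first column $\ell^*/\|\ell^*\|$. Put $\rho=(1-\sigma_0^2/\tau)^{1/2}$, which lies in $[2^{-1/2},\rho_0]$ for a constant $\rho_0<1$. Let $\Xi$ be a standard Gaussian matrix with first column $\zeta''$ and fresh remaining columns. Define
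$$X=\rho GR+[\Delta/\sqrt\tau,0,\dots,0]+\sqrt{1-\rho^2}\,\Xi .$$
Its first column is $X_1=p/\sqrt\tau$.

Let $E_{\gamma,\tau}$ be a jointly Borel family of sets of matrices. On $\mathcal G$, Lemma 1 gives
$$\Pr{}_\Xi(X\in E_{\gamma,\tau})\le e^{D^2/\sigma^2}\sup_{R'\in O(d)}\big(P_\rho1_{E_{\gamma,\tau}}(GR')\big)^{1/2}.$$
The right side depends only on $(G,\gamma,\tau)$. Given $G$, the density of $(\gamma,\tau)$ is still at most $\Gamma$. Lemma 2 and Jensen's inequality therefore yield
$$\Pr(\mathcal G,\ X\in E_{\gamma,\tau})\le C\,\Gamma e^{D^2/\sigma^2}\int_{\mathcal K}\Pr(G\in E_{\gamma',\tau'})^{1/4}d\gamma'\,d\tau'.\tag{7}$$
Taking sets that depend only on the first column proves (a).

For (b), apply (7) to the sets $\{X:\|X_{2:d}^{\mathsf T}f\|>t\|f\|\}$, where $f=f(\sqrt\tau X_1,\gamma)$. Their Gaussian measure is at most $\Pr(\chi_{d-1}>t)$. The vector $z^*$ and the columns $\Xi_{2:d}$ are independent of $f$. So outside a subset of $\mathcal G$ of probability $C\Pi e^{-ct^2}$,
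$$\|(GR)_{2:d}^{\mathsf T}f\|+|z^{*\mathsf T}f|\le Ct\|f\| .$$
This gives $G^{\mathsf T}f=a\ell^*+O(t\|f\|)$ for some scalar $a$. Finally,
$$z^{\mathsf T}f=(\ell_d\,\zeta'^{\mathsf T}f-\sigma_0z^{*\mathsf T}f)/\sigma_1=a\ell_d+O(t\|f\|),$$
because $\sigma_0\le\sigma_1$ and $\ell_d\le\sqrt2\,\sigma_1$. Rescaling $t$ proves (b). ∎

### C.2 The Linear Step

To keep all variables defined, we continue a stopped run with $\alpha_{1k}=1/2$. Write $f_k=f(p_k,\gamma_{1k})$ and $U^{\mathsf T}w=\sqrt\nu\,h_{-1}$, with $h_{-1}$ standard Gaussian. Regard $\lambda$ and $\mu$ as diagonal matrices, evaluated at $(s_n,\gamma_{2k})$. Put
$$T=\frac{\lambda-\alpha_{2k}I}{1-\alpha_{2k}},\qquad T'=\frac{\mu}{1-\alpha_{2k}},$$
so that $\operatorname{tr}T=0$. Then (2) becomes
$$v_k=\frac{f_k-\alpha_{1k}p_k}{1-\alpha_{1k}},\qquad q_k=V^{\mathsf T}v_k,\qquad u_{k+1}=Tq_k+\sqrt\nu\,T'h_{-1},\qquad p_{k+1}=Vu_{k+1},\tag{8}$$
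and $\|\hat x_{2k}-x^0\|=\|\lambda q_k+\sqrt\nu\,\mu h_{-1}\|$.

We use the following fact [5, 14]. Given that $Vb_i=a_i$ for orthonormal families $(a_i)$ and $(b_i)$, the matrix $V$ restricts to a uniformly distributed isometry between their orthogonal complements. So the law of (8) is unchanged if we generate it as follows, from independent standard Gaussian vectors $z_0,h_0,z_1,h_1,\dots$

- To compute $q_k$, choose a unit vector $a_{2k+1}\perp a_1,\dots,a_{2k}$ with $v_k\in\operatorname{span}(a_1,\dots,a_{2k+1})$ and $v_k^{\mathsf T}a_{2k+1}\ge0$. Let $b_{2k+1}$ be the normalized component of $h_k$ orthogonal to the earlier $b_i$. Set $q_k=\sum_{i\le2k+1}(v_k^{\mathsf T}a_i)b_i$.
- To compute $p_{k+1}$, choose $b_{2k+2}$ from $u_{k+1}$ in the same way. Let $a_{2k+2}$ be the normalized component of $z_{k+1}$ orthogonal to the earlier $a_i$. Set $p_{k+1}=\sum_{i\le2k+2}(u_{k+1}^{\mathsf T}b_i)a_i$.

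Let $\theta_k=\sqrt N\,Q_kz_k/\|Q_kz_k\|$, where $Q_k$ projects onto the orthogonal complement of $a_1,\dots,a_{2k-1}$ and $Q_0=I$. Thus $\theta_k=\sqrt N a_{2k}$ for $k\ge1$. Generate $p_0=\ell_{00}\theta_0$, with an independent $\ell_{00}^2\sim\tau_{10}\chi_N^2/N$.

Let $\mathcal F_k$ contain everything drawn before $z_k$. Write $Z_k=[z_0,\dots,z_k]$ and $H_k=[h_0,\dots,h_k]$. For $k\ge1$, put $\ell_{k0}=0$ and $\ell_{kj}=u_k^{\mathsf T}b_{2j}/\sqrt N$ for $1\le j\le k$. Then, before any dither is added,
$$p_k=[Z_{k-1},\theta_k]\,\ell_k+\Delta_k,\qquad
\Delta_k=\sum_{j<k}\ell_{kj}(\theta_j-z_j)+\sum_{j<k}(u_k^{\mathsf T}b_{2j+1})a_{2j+1}.\tag{9}$$
Both $\ell_k$ and $\Delta_k$ are $\mathcal F_k$-measurable, and $\Delta_0=0$.

Fix a compact interval $\mathcal I\subset(0,\infty)$. Let $\Theta$ be the maximum of the following quantities, over indices up to $K+1$:

- $\|\theta_j-z_j\|$ and $\|\sqrt Nb_{2j+1}-h_j\|$;
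- $N^{-1/2}\|Z_j^{\mathsf T}Z_j-NI\|$;
- $N^{-1/2}\sup_{\gamma\in\mathcal I}|h_i^{\mathsf T}M(\gamma)h_j-1_{i=j}\operatorname{tr}M(\gamma)|$, for $i,j\ge-1$, where $M$ is any product of at most two of $I,T,T',\lambda,\mu$.

We have
$$\|z_j-\theta_j\|^2=\|(I-Q_j)z_j\|^2+(\|Q_jz_j\|-\sqrt N)^2,\tag{10}$$
and similarly for $h_j$. So the first group is sub-Gaussian.

The entries of $M(\gamma)$ and $M'(\gamma)$ are bounded on $\mathcal I$. Bound each supremum by the value at one point plus the integral of the absolute derivative, and apply Bernstein's inequality. This gives $\|\Theta\|_{L^j}\le C\sqrt j$ for $j\le N$. Hence, for every speed $\kappa$ and every $\delta>0$,
$$\Theta=O_P(1),\qquad\Pr(\Theta>\delta\sqrt\kappa)\le e^{-c(\delta)\kappa}\quad\text{for large }N.\tag{11}$$

**Lemma 6.** *Put $\omega=\Theta+\|Z_k^{\mathsf T}v_k\|/\sqrt N$, $t=\|v_k\|^2/N$ and $m_{kj}=v_k^{\mathsf T}a_{2j+1}/\sqrt N$. Suppose that $t\le B$, $\gamma_{2k}\in\mathcal I$ and $\omega\le\sqrt N$. Then*
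$$\|q_k-H_km_k\|+\|\Delta_{k+1}\|\le C\omega .$$
*Moreover, up to errors $O(\omega/\sqrt N)+o(1)$, and with $\mathcal E_2,\mathcal A_2$ evaluated at $(\gamma_{2k},t)$,*
$$\|m_k\|^2=t,\qquad\alpha_{2k}=\mathcal A_2,\qquad\frac{\|\hat x_{2k}-x^0\|^2}N=\mathcal E_2,\qquad\|\ell_{k+1}\|^2=\frac{\mathcal E_2-\mathcal A_2^2\,t}{(1-\mathcal A_2)^2}.$$

*Proof.* For $1\le j\le k$, we have $|v_k^{\mathsf T}a_{2j}|=|v_k^{\mathsf T}\theta_j|/\sqrt N\le C\omega$. The odd-indexed terms of $q_k$ sum to $H_km_k+O(\Theta)$. This proves the bound on $q_k$ and shows that $\|m_k\|^2=t+O(\omega^2/N)$. It follows that
$$u_{k+1}=TH_km_k+\sqrt\nu\,T'h_{-1}+O(\omega).\tag{12}$$

Since $\operatorname{tr}T=0$, the definition of $\Theta$ gives $|u_{k+1}^{\mathsf T}h_j|\le C\omega\sqrt N$ for $0\le j\le k$. Hence $|u_{k+1}^{\mathsf T}b_{2j+1}|\le C\omega$. By (9), $\|\Delta_{k+1}\|\le C\omega$, and also $N\|\ell_{k+1}\|^2=\|u_{k+1}\|^2+O(\omega^2)$.

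Expanding the square in (12) gives
$$\|u_{k+1}\|^2=t\operatorname{tr}T^2+\nu\operatorname{tr}T'^2+O(\omega\sqrt N).$$
The error of $\hat x_{2k}$ is expanded in the same way. The normalized traces converge to the corresponding expectations over $S$, uniformly on $\mathcal I$. ∎

## D Proof of Theorem 1

### D.1 Induction Argument

Call an event *likely* if its probability tends to one. Write $X=\bar o(x)$ if $\|X\|\le\delta x$ is likely for every $\delta>0$. For the almost sure statement, read "likely" as "having probability $1-O(N^{-j})$ for every $j$". The same proof then applies, and the Borel–Cantelli lemma concludes. By (11), $\Theta=\bar o(\sqrt\kappa)$ in both senses.

The induction hypothesis $\mathsf H_k$ is that
$$\Delta_k=\bar o(\sqrt\kappa),\qquad\gamma_{1k}=\bar\gamma_{1k}+\bar o(1),\qquad\|\ell_k\|^2=\tau_{1k}+\bar o(1),$$
and that $\ell_{kk}\ge2\sigma_*$ is likely for some constant $\sigma_*>0$. Clearly $\mathsf H_0$ holds.

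Assume $\mathsf H_k$. Write
$$\sigma=\ell_{kk},\qquad p_k=p^{\rm det}+\sigma\theta_k,\qquad\beta_k=\beta(p_k,\gamma_{1k}),\qquad\mathcal S=\operatorname{span}(a_1,\dots,a_{2k-1}).$$
The objects $p^{\rm det}$, $\sigma$, $\gamma_{1k}$ and $\mathcal S$ are $\mathcal F_k$-measurable.

For $0<\eta\le1$, let $\mathcal C_\eta=\{\|z_k-\theta_k\|\le\eta\}$. By (10),
$$\mathcal C_\eta\text{ is independent of }(\mathcal F_k,\theta_k),\qquad\Pr(\mathcal C_\eta)\ge c\,\eta^{2k+1}.\tag{13}$$
Conditioning on $\mathcal C_\eta$ thus leaves the law of the iterate unchanged, while making $\theta_k$ almost equal to $z_k$.

### D.2 The Denoising Step

**Lemma 7.** *Under $\mathsf H_k$,*
$$e(p_k,\gamma_{1k})=\mathcal E_1(\bar\gamma_{1k},\tau_{1k})+\bar o(1),\qquad\beta_k=\bar\alpha_{1k}+\bar o(1),\qquad\|p_k\|^2=N\tau_{1k}+\bar o(N),\tag{14}$$
$$Z_k^{\mathsf T}p_k=N\ell_k+\bar o(\sqrt{N\kappa}),\qquad Z_k^{\mathsf T}(f_k-\beta_kp_k)=\bar o(\sqrt{N\kappa}).\tag{15}$$
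*Moreover, for some $c>0$, it is likely that*
$$\operatorname{dist}(f_k-\bar\alpha_{1k}p_k,\ \mathcal S)\ge c\sqrt N.\tag{16}$$

*Proof.* Fix a small $\delta>0$. Let $\mathcal K\subset\Omega$ be a closed square centered at $(\bar\gamma_{1k},\tau_{1k})$ on which $\mathcal E_1$ and $\mathcal A_1$ vary by at most $\delta$. For a number $\delta'>0$ chosen below, let $\mathcal G\in\mathcal F_k$ be the event that
$$\|\Delta_k\|\le\delta'\sqrt\kappa,\qquad\sigma\ge2\sigma_*,\qquad\|Z_{k-1}\|\le2\sqrt N,$$
and that $(\gamma_{1k},\|\ell_k\|^2)$ lies in the concentric square of half the size. This event is likely.

*A Gaussian surrogate.* Let $\eta=\eta_N/N$, and let $U_1,U_2$ be independent and uniform on $[0,1]$. Define
$$\sigma'=(\sigma^2+\eta^2U_1)^{1/2},\qquad\gamma'=\gamma_{1k}+\eta U_2,\qquad p'=p^{\rm det}+\sigma'z_k=Z_k\ell'+\Delta_k .$$
Here $\ell'$ is $\ell_k$ with its last entry replaced by $\sigma'$. Put $\tau'=\|\ell'\|^2$ and $f'=f(p',\gamma')$.

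Proposition 1 applies with $\Gamma=\eta^{-3}=e^{o(\kappa)}$. Its prefactor is at most $\exp(2\delta'^2\kappa/\sigma_*^2)$ for large $N$. We claim that, if $\delta'$ is small enough, the following hold outside a subset of $\mathcal G$ of probability $e^{-c\kappa}$:

1. $(p',\gamma',\tau')$ satisfies (4), the event in Assumption 1(ii), and $\frac12\le\|p'\|^2/(N\tau')\le2$.
2. $\operatorname{dist}(Z_k^{\mathsf T}f',\mathbb R\ell')\le\delta\sqrt\kappa\,\|f'\|$.
3. $\operatorname{dist}(F(p'),\mathcal S)\ge c_1\sqrt N$, where $F$ is taken at $(\gamma',\tau')$ and $c_1>0$ does not depend on $\delta$.

Claims 1 and 2 follow directly from parts (a) and (b) of Proposition 1.

For claim 3, split $\sigma'z_k=(\sigma'^2-\sigma_*^2)^{1/2}\zeta_2+\sigma_*\zeta_1$, with $\zeta_1,\zeta_2$ independent standard Gaussian vectors. Write $p'=p''+\sigma_*\zeta_1$. Define
$$\pi(x)=\mathbb E\exp\Big(-\frac\kappa N\,\|F(x+\sigma_*\zeta)-F(x+\sigma_*\tilde\zeta)\|^2\Big),$$
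where $\zeta,\tilde\zeta$ are independent standard Gaussian vectors.

Suppose that $x\sim\mathcal N(0,(\tau-\sigma_*^2)I)$. The two arguments of $F$ then have variance $\tau$ and correlation $1-\sigma_*^2/\tau$. Assumption 1(iii) and Lemma 3 give $\mathbb E\pi(x)\le e^{-2c_2\kappa}$, where $c_2$ is uniform on a fixed neighborhood of the SE point. So $\pi(x)>e^{-c_2\kappa}$ has probability at most $e^{-c_2\kappa}$. Proposition 1(a), applied to $p''$, shows that $\pi(p'')\le e^{-c_2\kappa}$ outside a subset of $\mathcal G$ of probability $e^{-c\kappa}$.

Take $c_1^2=c_2/32$. For such $p''$ and any fixed vector $u$,
$$\Pr{}_{\zeta_1}\big(\|F(p')-u\|\le2c_1\sqrt N\big)^2\le e^{16c_1^2\kappa}\,\pi(p'')\le e^{-c_2\kappa/2}.$$
Claim 1 gives $\|F(p')\|\le C\sqrt N$. A ball of radius $C\sqrt N$ in $\mathcal S$ is covered by $O(1)$ balls of radius $c_1\sqrt N$. A union bound proves claim 3.

*Return to the iterate.* On $\mathcal G\cap\mathcal C_\eta$, we have $\|p'-p_k\|+|\gamma'-\gamma_{1k}|\le\eta_N$ for large $N$. Claim 1 then gives $\|f_k-f'\|\le\delta\sqrt\kappa$. So on $\mathcal G\cap\mathcal C_\eta$, claims 1–3 imply
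$$
\begin{gathered}
|e(p_k,\gamma_{1k})-\mathcal E_1(\bar\gamma_{1k},\tau_{1k})|+|\beta_k-\bar\alpha_{1k}|\le C\delta,\\
\operatorname{dist}\big([Z_{k-1},\theta_k]^{\mathsf T}f_k,\ \mathbb R\ell_k\big)\le C\delta\sqrt{N\kappa},\\
\operatorname{dist}(f_k-\bar\alpha_{1k}p_k,\ \mathcal S)\ge(c_1-C\delta)\sqrt N,
\end{gathered}
$$
where $C$ does not depend on $\delta$.

Let $\mathcal B$ be the part of $\mathcal G$ on which one of these three inequalities fails. It is determined by $(\mathcal F_k,\theta_k)$. By (13),
$$\Pr(\mathcal B)=\frac{\Pr(\mathcal B\cap\mathcal C_\eta)}{\Pr(\mathcal C_\eta)}\le e^{-c\kappa+o(\kappa)} .$$
Since $\delta$ is arbitrary, this proves (16) and the first two parts of (14). Finally, $\theta_k-z_k=\bar o(\sqrt\kappa)$, so Lemma 5 applies with $Z=Z_k$ and $\omega=\bar o(\sqrt\kappa)$. It gives (15) and the rest of (14). ∎

### D.3 The Onsager Coefficient

**Lemma 8.** *Under $\mathsf H_k$, we have $\alpha_{1k}-\beta_k=\bar o(\sqrt{\kappa/N})$.*

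*Proof.* Under (R3) this is assumed. For the choice $\alpha_{1k}=\bar\alpha_{1k}$ in (R2), it follows from (14). In the two remaining cases, we condition on $\mathcal F_k$ and restrict to a likely event on which $c\le\sigma\le C$ and $\|p^{\rm det}\|\le C\sqrt N$.

*Exact divergence.* We use Meyer's inequality [18, Proposition 1.5.4]. For $1<j<\infty$, a standard Gaussian $z$ and a vector field $\phi$ in the Gaussian Sobolev space $W^{1,j}$, it states that
$$\|z^{\mathsf T}\phi-\operatorname{div}\phi\|_{L^j}\le C_j\big(\|\phi\|_{L^j}+\big\|\,\|\nabla\phi\|_F\big\|_{L^j}\big),$$
with $C_j$ independent of the dimension. The case $j=2$ is the second-order Stein bound; see [19].

Take $\phi(z_k)=f_k$, viewed as a function of $z_k$. It is bounded by $C\sqrt N$ and is locally Lipschitz off $\ker Q_k$. Almost everywhere,
$$\nabla\phi=\frac{\sigma\sqrt N}{\|Q_kz_k\|}\,\nabla g_1(r_{1k},\gamma_{1k})\,Q',\qquad Q'=Q_k-\theta_k\theta_k^{\mathsf T}/N .$$
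For large $N$, the subspace $\ker Q_k$ has codimension greater than $j$, and $\sqrt N/\|Q_kz_k\|$ has bounded $L^j$ norm. So $\phi\in W^{1,j}$, and $z_k^{\mathsf T}f_k-\operatorname{div}\phi$ has $L^j$ norm $O(\sqrt N+J_N)$. By Markov's inequality it is $\bar o(\sqrt{N\kappa})$.

The projection $Q'$ has corank at most $2k+1$, so $\operatorname{tr}(\nabla g_1Q')=N\alpha_{1k}+O(J_N)$. Also $\|Q_kz_k\|/\sqrt N=1+O(\Theta/\sqrt N)$. Combining these facts with (15),
$$N\sigma\alpha_{1k}=z_k^{\mathsf T}f_k+\bar o(\sqrt{N\kappa})=N\sigma\beta_k+\bar o(\sqrt{N\kappa}).$$

*Monte Carlo.* Here $\kappa=N$. Write $\epsilon=\epsilon_N\ge N^{-1/2+c_3}$ and $f^+=f(p_k+\epsilon\zeta,\gamma_{1k})$. The probe is independent of $f_k$, so $\zeta^{\mathsf T}f_k/(N\epsilon)=\bar o(1)$.

Since $\epsilon\zeta=\bar o(\sqrt N)$, we may draw $\zeta$ before $z_k$ and absorb $\epsilon\zeta$ into $\Delta_k$. Lemma 7 then applies to the input $p_k+\epsilon\zeta$. It shows that $\|f^+\|\le C\sqrt N$ is likely and that $\theta_k^{\mathsf T}f^+=N\sigma\bar\alpha_{1k}+\bar o(N)$. It remains to prove that
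$$|(\zeta/\epsilon-\theta_k/\sigma)^{\mathsf T}f^+|\le N^{c_3/2}\epsilon^{-1}\|f^+\|\tag{17}$$
is likely, because the right side is then $o(N)$.

Put $\zeta^*=\zeta+\sigma(z_k-\theta_k)/\epsilon$. Then
$$p_k+\epsilon\zeta^*=p^{\rm det}+\sigma z_k+\epsilon\zeta .$$
This Gaussian vector is independent of $u=\zeta/\epsilon-z_k/\sigma$, whose coordinates have variance $O(\epsilon^{-2})$. On $\mathcal C_\epsilon$, the vector $\zeta^*/\epsilon-\theta_k/\sigma$ is within $C/\epsilon$ of $u$. So the probability that $\mathcal C_\epsilon$ holds and (17) fails with $\zeta^*$ in place of $\zeta$ is at most $2\exp(-cN^{c_3})$.

On $\mathcal C_\epsilon$ we also have $\|\zeta^*-\zeta\|\le\sigma$. Lemma 1, applied given $z_k$, therefore yields a bound of the same form for $\zeta$ itself. By (13), removing $\mathcal C_\epsilon$ costs only a polynomial factor. This proves (17). Hence $\alpha_{1k}=\bar\alpha_{1k}+\bar o(1)=\beta_k+\bar o(1)$. ∎

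### D.4 The Induction Recursion

By Lemmas 7 and 8 and (8),
$$\alpha_{1k}=\bar\alpha_{1k}+\bar o(1),\qquad\gamma_{2k}=\bar\gamma_{2k}+\bar o(1),\qquad\frac{\|v_k\|^2}N=\tau_{2k}+\bar o(1),\qquad Z_k^{\mathsf T}v_k=\bar o(\sqrt{N\kappa}).$$
So Lemma 6 applies with $\omega=\bar o(\sqrt\kappa)$. Together with (14), it gives conclusion (b) at iteration $k$. It also gives the three asymptotic statements in $\mathsf H_{k+1}$. Lemma 4, applied to $Z_k\ell_k$ and $H_km_k$, gives conclusion (a).

It remains to bound $\ell_{k+1,k+1}$ from below. We have $\operatorname{span}(a_1,\dots,a_{2k})\subset\mathcal S+\mathbb R\theta_k$ with $\theta_k\perp\mathcal S$, and $\theta_k^{\mathsf T}v_k=\bar o(N)$. So (16) shows that $m_{kk}\ge c$ is likely.

Consider the test vector $Th_k$. The matrix $T$ and the vectors $b_1,\dots,b_{2k}$ are determined before $h_k$ is drawn, so $b_i^{\mathsf T}Th_k=\bar o(\sqrt N)$ for $i\le2k$. The same holds for $i=2k+1$, because $\operatorname{tr}T=0$. By (12) and the definition of $\Theta$,
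$$u_{k+1}^{\mathsf T}Th_k=m_{kk}\operatorname{tr}T^2+\bar o(N),\qquad\|Th_k\|^2=\operatorname{tr}T^2+\bar o(N).$$
Since $S$ is non-constant, $\operatorname{tr}T^2/N$ tends to $\operatorname{Var}\lambda(S,\bar\gamma_{2k})/(1-\bar\alpha_{2k})^2>0$. Therefore
$$\ell_{k+1,k+1}=\frac{\operatorname{dist}(u_{k+1},\operatorname{span}(b_1,\dots,b_{2k+1}))}{\sqrt N}\ge m_{kk}\sqrt{\operatorname{tr}T^2/N}-\bar o(1).$$
This proves $\mathsf H_{k+1}$ and completes the proof. ∎

## E Proof of Theorem 2

**Part (a).** All estimates below are on the indicated events. We show by induction that, on $\mathcal T_k$, we have $\Delta_k=O_P(1)$ and, with probability $1-o(1)$, both $\|\ell_k\|\le C$ and $c\le\gamma_{1k}\le C$. This is clear for $k=0$.

After dithering,
$$p_k=Z\ell+\Delta,\qquad Z=[Z_k,\zeta_k],\qquad\ell=(\ell_k,\sigma_k),\qquad\Delta=\Delta_k+\ell_{kk}(\theta_k-z_k)=O_P(1).$$
Given the past, $(\gamma_{1k},\|\ell\|^2)$ has a density bounded by $\epsilon^{-3}$. So Proposition 1 applies with $\sigma=\epsilon$ and $\Gamma=\epsilon^{-3}$. For fixed $D$, the bound in its part (a) tends to zero by dominated convergence. Letting $D\to\infty$ proves the assertion about $E_N$ at iteration $k$.

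Now restrict further to $\|f_k\|^2\le BN$. Proposition 1(b) gives $\operatorname{dist}(Z^{\mathsf T}f_k,\mathbb R\ell)=O_P(\sqrt N)$. With $\beta_k=\beta(p_k,\gamma_{1k})$, Lemma 5 yields
$$Z^{\mathsf T}(f_k-\beta_kp_k)=O_P(\sqrt N),\qquad Z^{\mathsf T}p_k=N\ell+O_P(\sqrt N).$$
The last coordinates give $\zeta_k^{\mathsf T}f_k=N\sigma_k\beta_k+O_P(\sqrt N)$. Since $\zeta_k^{\mathsf T}x^0=O_P(\sqrt N)$, we obtain
$$\alpha_{1k}=\beta_k+O_P(N^{-1/2}).\tag{18}$$
Thus $Z_k^{\mathsf T}v_k=O_P(\sqrt N)$ on $\mathcal T_{k+1}$. Lemma 6, with $\omega=O_P(1)$, completes the induction.

**Part (b).** Choose $B$ so that the SE values satisfy the inequalities defining $\mathcal T_{K+1}$ strictly. We claim the following for every $k\le K$ and $\delta>0$. If $\epsilon$ is fixed and small enough, then with probability tending to one, $\mathcal T_{k+1}$ holds and the coefficients, precisions, normalized errors, $\|\ell_j\|^2$ and $\|m_j\|^2$ up to iteration $k$ are within $\delta$ of their SE values.

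Suppose that the claim holds before iteration $k$. Take a closed square $\mathcal K\subset\Omega$ centered at the SE point, on which $\mathcal E_1$ and $\mathcal A_1$ vary by at most $\delta/4$. For small $\epsilon$, Lemmas 5 and 6 show that $(\gamma_{1k},\|p_k\|^2/N)\in\mathcal K$ with probability tending to one.

Let $E_N$ consist of those $(z,\gamma)$ with $(\gamma,\|z\|^2/N)\in\mathcal K$ for which $e$ or $\beta$ differs from its SE value by more than $\delta$. For $(\gamma,\tau)\in\mathcal K$, its Gaussian probability tends to zero by Definition 1. For $(\gamma,\tau)\notin\mathcal K$, it tends to zero by the law of large numbers. By part (a), the iterate avoids $E_N$ with probability tending to one. Equations (18) and (8), Lemma 6 and the continuity of (6) now prove the claim at iteration $k$.

A diagonal argument gives $\epsilon_N\to0$ along which all these quantities converge and the remainders $p_k-Z\ell$ and $q_k-H_km_k$ are $o_P(\sqrt N)$. Lemma 4 gives the Gaussian approximations. ∎

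## F Proof of Theorem 3

In this model, $T=-1$ and $T'=2$ on the nonzero singular values, while $T=1$ and $T'=0$ on the others. So (8) and (6) reduce to
$$p_{k+1}=Wv_k+2A^{\mathsf T}w,\qquad W=I-2A^{\mathsf T}A,\qquad\tau_{1,k+1}=\tau_{2k}+2\nu .$$
The matrix $W$ is symmetric and orthogonal. Let $J$ be a skew-symmetric orthogonal matrix. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. The denoisers below do not depend on $\gamma$, and all have $\mathcal A_1=1/2$. We take $\Omega=\{\tau>1/2\}$.

**Part (a).** Let
$$g_1(r)=\tfrac12r+\tfrac12\psi(\|r\|)Jr,\qquad\psi(t)=\frac{\sqrt N}{t}\Big(1+\chi\big(e^{\kappa}(t-\sqrt N)\big)\Big)\quad\text{for }t\ge\sqrt N/2 .$$
Extend $\psi$ smoothly so that it is constant near zero. The Lipschitz constant is $O(\sqrt Ne^\kappa)$, which gives the claim about (ii).

The field $\psi(\|r\|)Jr$ is divergence free and orthogonal to $r$. So $\alpha_{1k}=\beta=1/2$ identically, and (R3) holds. The shell $|\,\|z\|-\sqrt N|\le e^{-\kappa}$ has Gaussian probability $O(e^{-\kappa})$, uniformly on compact sets. So (i) holds at speed $\kappa$, with $\mathcal E_1=(\tau+1)/4$. Condition (iii) holds at speed $N$, because independent Gaussian vectors are nearly orthogonal.

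Take $\tau_{10}=4$. The SE gives $\tau_{11}=1$ and predicts error $1/2$ at $k=1$. With probability tending to one, however, $\|p_1\|=\|v_0\|=\sqrt N$ exactly. The error is then $5/4$.

**Part (b).** Let $\mathbf 1$ be the all-ones vector, and let $\sin$ act coordinatewise. For a small $\xi\le N^{-2}$, put
$$g_1(r)=\tfrac12(r+Jr+\mathbf 1)+\xi N^{1/4}\chi\Big(\frac{2\|r\|^2}N-4\Big)\sin\frac r\xi+10\Big(1-\chi\Big(\frac{\mathbf 1^{\mathsf T}r}{N^{3/4}}\Big)\Big)\mathbf 1 .$$
This map is $O(N^{1/4})$-Lipschitz and has linear growth. Under Gaussian noise, the second term is negligible and the third vanishes with probability tending to one. So the other hypotheses of Corollary 1 hold, with $\mathcal E_1=(2\tau+1)/4$. For $\tau_{10}=1$, the SE gives $\tau_{12}=3$ and predicts error $7/4$ at $k=2$.

With probability tending to one, $\alpha_{10}=1/2$, $v_0=Jp_0+\mathbf 1$ and $p_1=p_*:=W(Jp_0+\mathbf 1)$. The vector $p_*$ has a density that does not depend on $\xi$. It satisfies $\|p_*\|^2/N\to2$ and $\mathbf 1^{\mathsf T}p_*=O_P(\sqrt N)$.

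For fixed $N$, the law of $p_*/\xi$ modulo $2\pi$ tends to the uniform law as $\xi\to0$, by the Riemann–Lebesgue lemma. So we can choose $\xi=\xi_N$ such that
$$N^{1/4}(\alpha_{11}-\tfrac12)=N^{-1/2}\sum_n\cos(p_{*n}/\xi)+o_P(1)\ \Rightarrow\ \mathcal N(0,\tfrac12).$$
By (8),
$$(1-\alpha_{11})p_2=(\tfrac12-\alpha_{11})v_0+\tfrac12WJWv_0+\tfrac12W\mathbf 1+o_P(1).$$
We have $\mathbf 1^{\mathsf T}v_0=N+O_P(\sqrt N)$ and $\mathbf 1^{\mathsf T}W\mathbf 1=O_P(\sqrt N)$. Also $\mathbf 1^{\mathsf T}WJWv_0=O_P(\sqrt N)$, since $WJW$ is skew-symmetric and independent of $p_0$. Hence $\mathbf 1^{\mathsf T}p_2/N^{3/4}\Rightarrow\mathcal N(0,2)$.

With probability bounded away from zero, the third term of $g_1(p_2)$ therefore equals $10\cdot\mathbf 1$, while $\|p_2\|\le3\sqrt N$. The error is then at least $36$.

**Part (c).** Take $\nu=1/2$ and $\tau_{10}=4$. The vector $p_*=2A^{\mathsf T}w$ has a density, and it satisfies $Wp_*=-p_*$ and $\|p_*\|^2/N\to1$. We use $g_1(r)=r/2+\phi_1(r)+\phi_2(r)$, where
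$$\phi_1(r)=\frac14\sum_{u\in4\xi\mathbb Z^N}(r-u)\,\chi(\|r-u\|/\xi).$$
The map $\phi_1$ is $O(1)$-Lipschitz and has norm at most $\xi$. Its Jacobian is $I/4$ within distance $\xi/2$ of the lattice. For small $\xi$, its support has probability at most $(3/4)^N$ under the law of $p_*$ and under the Gaussian laws considered.

Almost surely, the coordinates of $p_*$ are rationally independent. By Kronecker's theorem, for all small enough $\xi$, the segment $\{tp_*:1\le t\le1+N^{-10}\}$ then passes within $\xi/8$ of the lattice. Fix $\xi=\xi_N\le1/N$ so small that this has probability at least $1-1/N$.

Choose a suitable $t$ measurably and approximate it by a smooth function. This gives a smooth map $t(\cdot):\mathbb R^N\to[1,1+N^{-10}]$ with two properties. It equals one unless $\frac12\le\|r\|/\sqrt N\le\frac32$. And $t(p_*)p_*$ is within $\xi/4$ of the lattice with probability tending to one.

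Let $\varsigma$ be a smooth 1-periodic function with $|\varsigma'|\le CN$ and with $\varsigma'=1$ outside a fraction $1/N$ of each period. Let $e_1$ be the first coordinate vector, and put
$$\phi_2(r)=d(r)\,\xi'\,\varsigma(r_1/\xi')\,e_1,\qquad d(r)=\frac N2\Big(1-\frac1{t(r)}\Big)\in[0,N^{-9}].$$
As $\xi'\to0$ with $N$ fixed, both $\phi_2$ and $\nabla\phi_2-d\,\varsigma'\,e_1e_1^{\mathsf T}$ tend to zero uniformly. So for small $\xi'$, the denoiser is $O(1)$-Lipschitz and within distance $1$ of $r/2$. Its normalized divergence is $1/2+O(N^{-8})$ off the support of $\phi_1$. All the stated hypotheses follow, with $\mathcal E_1=\tau/4$ and $\bar\alpha_{1k}=1/2$.

Now follow the iterates, on an event of probability tending to one. Both $\phi_1$ and $\phi_2$ vanish near $p_0$, so $v_0=0$ and $p_1=p_*$. Write $t=t(p_*)$. Up to errors that vanish as $\xi'\to0$,
$$\alpha_{11}=1-\frac1{2t},\qquad v_1=(1-t)p_*,\qquad p_2=Wv_1+p_*=tp_* .$$
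Choose $\xi'=\xi'_N$ so that the error in $p_2$ is below $\xi/4$ with probability tending to one. Then $p_2$ is within $\xi/2$ of the lattice, and $\alpha_{12}\to3/4\ne\bar\alpha_{12}$. ∎
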